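# An antichain and a bowtie: short proofs of the semigraphoid counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hemmecke, Morton, Shiu, Sturmfels and Wienand answered two questions of Studený. They showed that on five variables a coarsest semigraphoid need not be submodular, and that the semigroup of elementary imsets is not normal. We give short proofs of both theorems. Their semigraphoid turns out to encode a maximal antichain, which makes their table of 120 equations unnecessary. Non-normality comes down to the fact that two corners of a triangle share an edge. The first argument also yields doubly exponentially many coarsest semigraphoids that are not submodular.

## 1. Introduction

### Definitions

We write unions by juxtaposition, so $iK=\{i\}\cup K$ and $15=\{1,5\}$. A *statement* on $[n]$ is a symbol $[ij|K]=[ji|K]$, where $K\subseteq[n]$ and $i,j\in[n]\setminus K$ are distinct. Its *level* is $|K|$, its *bottom* is $K$, and its *top* is $ijK$.

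Consider the following equations for a function $x$ on statements:
$$
x[ij|K\ell]+x[i\ell|K]=x[ij|K]+x[i\ell|Kj]\qquad(i,j,\ell\notin K\text{ distinct}).\tag{SG}
$$
We use the definitions of [HMSSW].

- A *semigraphoid* is the zero set of a Boolean solution of (SG), that is, a solution in $\{0,1\}$ with $1+1=1$. This restates the usual axiom: if it contains both statements on one side of (SG), it contains both on the other.
- A semigraphoid is *submodular* (or *structural*) if it is the zero set of a solution in $\mathbb R_{\ge0}$.
- A semigraphoid is *coarsest* if it is maximal among the semigraphoids that omit some statement.

The *elementary imset* of a statement is the vector
$$
u[ij|K]=e_K-e_{iK}-e_{jK}+e_{ijK}\in\mathbb Z^{2^{[n]}}.
$$
(The opposite sign is used in [HMSSW], which changes nothing.) Let $\mathcal C_n$ be the semigroup of non-negative integer combinations of elementary imsets.

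### The theorems

Let $\Gamma_n$ consist of all statements on $[n]$ **except**

- those of level 1 whose top contains $15$, and
- those of level 2 whose bottom is not $15$.

The set $\Gamma_5$ is exactly the example $\Gamma$ of [HMSSW], as we check at the end of Section 2.

**Theorem A.** *For every $n\ge5$, the set $\Gamma_n$ is a coarsest semigraphoid and is not submodular.*

**Theorem B.** *For every $n\ge5$, the semigroup $\mathcal C_n$ is not normal: the group it generates contains a vector $b$ with $2b\in\mathcal C_n$ and $b\notin\mathcal C_n$. Thus $b$ is a structural imset that is not combinatorial.*

For $n=5$ these are the two main theorems of [HMSSW], Theorems 3.1 and 4.1 in the arXiv version. They answer Questions 4 and 7 of Studený [S]. Neither kind of counterexample exists for $n\le4$; see [HMSSW, §1].

### Previous proofs

The proof of Theorem A in [HMSSW] lists all 120 equations (SG) in 80 unknowns. Inspecting this list shows that $\Gamma$ is a semigraphoid. The other two properties are obtained by tracing equalities among 36 unknowns through the list.

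Their proof of Theorem B uses a vector found by a Markov basis computation. A decomposition of that vector would use two adjacent levels, whose terms can cancel. The proof introduces four unknown sets to record the cancellation, and then checks that six constraints on two of them are incompatible.

Bruns, Hemmecke, Ichim, Köppe and Söger [BHIKS] later computed the full Hilbert basis of the cone spanned by $\mathcal C_5$. It has 1300 elements in 21 orbits, and gives a second, computational proof of Theorem B. I know of no simpler earlier proof of either theorem.

### What is new

1. We reduce (SG) on two consecutive levels to a single condition, which every antichain satisfies trivially. Each of the three assertions of Theorem A then takes a few lines.
2. We prove Theorem B with a vector for which no cancellation can occur, so the pigeonhole principle suffices. The vector itself is not new. I took it from the table in [BHIKS], where it is, up to relabelling, the sixteenth orbit representative. The contribution is its description by three cycles and the proof, which uses nothing from that computation.
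3. The proof of Theorem A gives at least $2^{\binom{n-1}{\lfloor n/2\rfloor}-4n}$ counterexamples on $n$ variables (Section 4).

Section 5 covers the third counterexample of [HMSSW] for completeness. We do not revisit the enumerations and ideal computations of that paper. The proofs of Theorems A and B use no outside results.

## 2. Proof of Theorem A

*Label* each statement of level 1 by its top, and each statement of level 2 by its bottom. The labels are the triples and pairs in $[n]$. Given a function $f$ on labels, let $x_f$ take the value $f(S)$ on statements with label $S$, and $0$ on unlabelled statements.

**Lemma.** *In both the Boolean and the real case, the solutions of* (SG) *that vanish on all unlabelled statements are exactly the functions $x_f$ such that*
$$
\text{for each } i,\text{ the sum } c_i=f(P)+f(Pi)\text{ is the same for all pairs }P\not\ni i.\tag{$*$}
$$

*Proof.* Let $x$ vanish outside levels 1 and 2. For $|K|\ge3$, equation (SG) reads $0=0$.

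For $|K|=0$ it reads $x[ij|\ell]=x[i\ell|j]$, which says that on level 1 the value depends only on the top. For $|K|=2$ it reads $x[i\ell|K]=x[ij|K]$, which says that on level 2 the value depends only on the bottom. Together these say that $x=x_f$ for some $f$.

For $|K|=1$ the equation then reads
$$
f(K\ell)+f(K\ell i)=f(Kj)+f(Kji).
$$
So $f(P)+f(Pi)$ is unchanged when one element of $P$ is exchanged. This is $(*)$. ∎

The set $\Gamma_n$ consists of the unlabelled statements and the statements with label in
$$
\mathcal F=\{15\}\cup\{\text{triples not containing }15\}.
$$
This family is a **maximal antichain** among the pairs and triples. Indeed, every other triple contains $15$, and every other pair extends to a triple of $\mathcal F$ by adding one of $2,3,4$.

**Step 1: $\Gamma_n$ is a semigraphoid.** Let $f$ be the Boolean function with zero set $\mathcal F$. An antichain never contains both $P$ and $Pi$, so $(*)$ holds with every $c_i=1$.

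**Step 2: $\Gamma_n$ is coarsest.** By the lemma, a strictly larger semigraphoid comes from a Boolean function $f$ that satisfies $(*)$ and whose zero set strictly contains $\mathcal F$. This zero set is not an antichain, so $c_i=0$ for some $i$. For any $j$, the equation $c_j=0$ means that $f$ vanishes on all pairs avoiding $j$ and on all triples containing $j$.

The triples $123,124,345\in\mathcal F$ have no common element, so one of them, say $T$, avoids $i$. Pick $t\in T$. Then
$$
c_t=f(T\setminus t)+f(T)=0 .
$$
Every $m\ne i$ lies in a triple $U$ that contains $t$ and avoids $i$. Since $c_i=c_t=0$, we get
$$
c_m=f(U\setminus m)+f(U)=0.
$$
Hence $f=0$, and the larger semigraphoid contains every statement.

**Step 3: $\Gamma_n$ is not submodular.** Otherwise the lemma gives a real function $f\ge0$ that satisfies $(*)$ and has zero set $\mathcal F$. Since $f(345)=f(123)=0$, we have $c_5=f(34)$ and $c_2=f(13)$. Since $f(135)>0$,
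$$
f(13)<c_5=f(34)\le c_2=f(13),
$$
a contradiction. ∎

**Identification with the original example.** In [HMSSW], $\Gamma$ is given as a partition of the permutations of $[5]$ into fourteen classes. The class of $p_1\dots p_5$ is

- $15|234$ if $\{p_1,p_2\}=\{1,5\}$ (one class);
- $p_1p_2p_3|p_4p_5$ if $\{1,5\}\not\subseteq\{p_1,p_2,p_3\}$ (seven classes);
- $p_1p_2|p_3|p_4p_5$ otherwise (six classes).

Entries may be permuted freely within a block. The statement $[p_kp_{k+1}|p_1\dots p_{k-1}]$ belongs to $\Gamma$ when swapping $p_k$ and $p_{k+1}$ preserves the class. For $k=1$ and $k=4$ this always holds. For $k=2$ it holds exactly in the second case, and for $k=3$ exactly in the first. Thus $\Gamma=\Gamma_5$.

## 3. Proof of Theorem B

Put $N=12345$ and $Q=2345$. Split the edges of the complete graph on $N$ into three cycles: the triangles $123$ and $145$, which form a *bowtie*, and the 4-cycle $(2,4,3,5)$.

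**Construction.** For each of the ten corners of these cycles, formed by consecutive edges $ik$ and $kj$, take $u[ij|k]$. Every vertex lies on two cycles and every edge lies in two corners. So these ten imsets sum to
$$
2\sum_{i\in N}e_i-2\sum_{ij\in\binom N2}e_{ij}+3e_{123}+3e_{145}+\sum_{q\in Q}e_{Q\setminus q}.
$$
For each of the six edges $ij$ of the bowtie, take $u[ij|N\setminus ij]$. These six imsets sum to
$$
e_{123}+e_{145}+\sum_{q\in Q}e_{Q\setminus q}-2\sum_{q\in Q}e_{N\setminus q}-4e_Q+6e_N .
$$
The total is $2b$, where
$$
b=\sum_{i\in N}e_i-\sum_{ij\in\binom N2}e_{ij}+2e_{123}+2e_{145}+\sum_{q\in Q}\bigl(e_{Q\setminus q}-e_{N\setminus q}\bigr)-2e_Q+3e_N .
$$
So $b$ is an integer vector and $2b\in\mathcal C_n$.

**The vector $b$ is not in $\mathcal C_n$.** Suppose that $b$ is a sum of elementary imsets, with repetitions allowed. The linear map $e_S\mapsto z^{|S|}$ sends an elementary imset of level $k$ to $z^k(1-z)^2$. By construction it sends $b$ to $(5z+3z^3)(1-z)^2$. Hence there are five summands of level 1, three of level 3, and no others. In particular, no summand has a positive coefficient on a pair.

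The coefficient of $e_Q$ is $-2$, so two of the three level-3 summands have their bottoms inside $Q$. Neither $123$ nor $145$ lies inside $Q$. So one of these two triangles, say $T$, is not the bottom of any summand.

The coefficient of $e_T$ is $2$, so $T$ is the top of two level-1 summands. These are corners of the triangle $T$, and therefore share an edge. That edge has coefficient at most $-2$ in the sum, but coefficient $-1$ in $b$. This is a contradiction.

**The vector $b$ lies in the group generated by $\mathcal C_n$.** This step is standard; compare [KSTT, §2]. Every set of size at least 2 is the top of a statement. Subtract integer multiples of elementary imsets from $b$, clearing the largest sets first, until the remainder $v$ is supported on $\emptyset$ and the singletons. The linear forms $w\mapsto\sum_{S\ni i}w_S$ and $w\mapsto\sum_Sw_S$ vanish on every elementary imset, hence on $b$, and hence on $v$. So $v=0$. ∎

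## 4. Many counterexamples

Steps 1–3 used only that $\mathcal F$ is a maximal antichain containing $15$, $123$, $345$ and $124$. Moving the argument to the middle levels gives a stronger result.

**Theorem C.** *For $n\ge5$ there are at least $2^{\binom{n-1}{\lfloor n/2\rfloor}-4n}$ coarsest semigraphoids on $[n]$ that are not submodular.*

*Proof.* Let $r=\lfloor n/2\rfloor$, so $2\le r\le n-3$. Label statements of level $r-1$ by their tops, and statements of level $r$ by their bottoms. The lemma holds with $r$-sets and $(r+1)$-sets in place of pairs and triples. In its proof the cases $|K|=0,1,2$ become $|K|=r-2,r-1,r$, and all other equations read $0=0$.

Choose an $(r-2)$-set $L\subseteq\{6,\dots,n\}$. Choose an $(r+1)$-set $W$ that contains $124$ and is disjoint from $L3$, which is possible because $2r\le n$. Then
$$
\mathcal F_0=\{L15,\ L123,\ L345,\ W\}
$$
is an antichain. Here $W\not\supseteq L15$, because either $W=124$ or $W$ misses the non-empty set $L$.

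Let $\mathcal F$ be any maximal antichain of labels containing $\mathcal F_0$. Take the unlabelled statements together with those whose label is in $\mathcal F$.

- Step 1 shows that this set is a semigraphoid. It omits the statements with label $L135$.
- Step 2 shows that it is coarsest, because $L123$, $L345$ and $W$ have no common element.
- Step 3, with $L$ adjoined to each set, shows that it is not submodular.

Different antichains give different semigraphoids. To count the antichains we use the induced matching argument of Duffus, Frankl and Rödl, recalled in [IK, §5].

Consider the $\binom{n-1}{r}$ disjoint couples $\{S,S\cup\{n\}\}$, where $S$ is an $r$-subset of $[n-1]$. Sets from different couples are incomparable. Each label is comparable with at most $n$ labels, itself included. So after discarding at most $4n$ couples, all remaining sets are incomparable with every member of $\mathcal F_0$.

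Add one set from each remaining couple to $\mathcal F_0$, and extend the result to a maximal antichain. Different choices give different extensions, since no antichain contains a whole couple. ∎

## 5. The simplicial example

The remaining counterexample [HMSSW, Proposition 2.1] answers a question of Postnikov, Reiner and Williams. Its statement uses the following dictionary from [MPSSW].

The chambers $y_{p_1}\ge\dots\ge y_{p_n}$ form the braid fan in $\mathbb R^n/\mathbb R(1,\dots,1)$. The wall $y_{p_k}=y_{p_{k+1}}$ of such a chamber corresponds to the statement $[p_kp_{k+1}|p_1\dots p_{k-1}]$. Deleting the walls that correspond to a semigraphoid gives a fan. This fan is the normal fan of a polytope exactly when the semigraphoid is submodular.

**Proposition D** ([HMSSW]). *For $n=4$, the set*
$$
\mathcal M=\{[12|\emptyset],\ [34|\emptyset],\ [23|14],\ [14|23]\}
$$
*is a semigraphoid whose fan is simplicial, and it is not submodular.*

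*Proof.* Each side of (SG) contains a statement of level 1, and $\mathcal M$ contains none. So the Boolean equations all read $1=1$.

A chamber loses its first wall if $\{p_1,p_2\}$ is $12$ or $34$, and its last wall if $\{p_1,p_2\}$ is $14$ or $23$. It loses no other wall. Each maximal cone is therefore a chamber, or has one of the forms
$$
\{y_a\ge y_c,\ y_b\ge y_c\ge y_d\},\qquad\{y_a\ge y_b\ge y_c,\ y_b\ge y_d\}.
$$
Each is cut out by three independent inequalities in a three-dimensional space, so it is simplicial.

The last step is the argument of [HMSSW]. Suppose a real solution $x\ge0$ has zero set $\mathcal M$. The equations (SG) with $(i,j,\ell,K)$ equal to $(2,3,1,\emptyset)$, $(1,4,2,3)$, $(4,1,3,\emptyset)$ and $(3,2,4,1)$ give
$$
x[23|1]>x[12|3]>x[14|3]>x[34|1]>x[23|1],
$$
a contradiction. ∎

## References

[BHIKS] W. Bruns, R. Hemmecke, B. Ichim, M. Köppe, C. Söger, *Challenging computations of Hilbert bases of cones associated with algebraic statistics*, Experiment. Math. 20 (2011), 25–33. arXiv:1001.4145.

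[HMSSW] R. Hemmecke, J. Morton, A. Shiu, B. Sturmfels, O. Wienand, *Three counter-examples on semi-graphoids*, Combin. Probab. Comput. 17 (2008), 239–257. arXiv:math/0610451.

[IK] L. Ilinca, J. Kahn, *Counting maximal antichains and independent sets*, Order 30 (2013), 427–435. arXiv:1202.4427.

[KSTT] T. Kashimura, T. Sei, A. Takemura, K. Tanaka, *Cones of elementary imsets and supermodular functions: a review and some new results*. arXiv:1109.2408.

[MPSSW] J. Morton, L. Pachter, A. Shiu, B. Sturmfels, O. Wienand, *Convex rank tests and semigraphoids*, SIAM J. Discrete Math. 23 (2009), 1117–1134. arXiv:math/0702564.

[S] M. Studený, *Probabilistic Conditional Independence Structures*, Springer, 2005.
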